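\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\mathfrak e}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}

\begin{document}
\begin{center}
{\Large {\bf Orbifold classes in a genus of\\[2pt] vertex operator algebras}}
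\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An invariant of regular vertex operator algebras is constructed which is unchanged by orbifold constructions with arbitrary finite groups. It is used to find, for every $r$, a family of $2^r$ unitary regular vertex operator algebras with the same central charge and the same modular tensor category, no two of which are related by a sequence of orbifolds and inverse orbifolds.
\end{abstract}

\section{Introduction}

The orbifold construction produces a new vertex operator algebra from a vertex operator algebra $V$ and a finite automorphism group $G$: one passes to $V^G$ and then adds twisted sectors. Its foundations are now in place. If $V$ is simple, self-dual, regular and of CFT type, then so is $V^G$. This was proved in \cite{CM} for solvable $G$ and in \cite{Mc2,R} in general. Thus the irreducible $V^G$-modules are those found in \cite{DRX1}, and the restricted $S$-matrix of \cite{DRX2} is the whole $S$-matrix of $V^G$. In this paper we study which vertex operator algebras can be reached by the construction.

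Two regular vertex operator algebras are in the same genus \cite{Ho} if they have equal central charges and equivalent modular tensor categories. In the best understood cases, orbifolds connect the members of a genus. Two even lattices in the same genus have a common sublattice of finite index, so their vertex operator algebras have a common abelian orbifold. The moonshine module and all 70 holomorphic vertex operator algebras of central charge 24 with $V_1\neq0$ are cyclic orbifolds of the Leech lattice vertex operator algebra \cite{FLM,EMS,MS}. M\"oller and Rayhaun \cite{MR} conjecture that vertex operator algebras with equal central charges and Witt equivalent module categories are always connected by a chain of conformal inclusions. A conformal inclusion need not come from a group (see \cite{GR,DNRX}), and groups do not suffice when the module category is allowed to vary in a Witt class. The question is whether they suffice within a genus. If so, orbifold theory would generate every genus from one of its members.

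We show that the answer is no, and that the number of orbifold classes in a genus is unbounded. For every $r$ we construct $2^r$ unitary regular vertex operator algebras in one genus, no two of which are related by any finite sequence of orbifolds and inverse orbifolds (Theorem \ref{main}). The groups need not be solvable, and the intermediate algebras need not lie in the genus. The conclusion remains true after tensoring with lattice or holomorphic vertex operator algebras, and it remains true if all weakly group-theoretical inclusions are allowed as steps. The smallest pair we construct has central charge $7440/61$.

The difficulty is that the automorphism groups of the intermediate algebras are unknown, and that the inverse of a nonabelian orbifold is not given by a group. So an invariant is needed, and it cannot be an invariant of the module category. We glue $V$ to a fixed vertex operator algebra $U$ containing an affine $sl_2$, and record the largest odd spin in the weight one Lie algebra of the result, provided this spin exceeds $29$. Three facts make this an orbifold invariant. An identity for $S$-matrices transports the gluings along any inclusion of integer index. A current of large odd spin can be chosen as a power of a nilpotent matrix, and is then fixed by all automorphisms fixing $sl_2$. Finally, each twisted sector of a nonabelian orbifold already occurs in a cyclic orbifold. The idea of studying a genus by gluing to a fixed partner is taken from \cite{MuR}. The examples are related to the mirror extensions of \cite{X}.

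Two problems are left open. The invariant does not distinguish holomorphic vertex operator algebras, so we do not decide whether all of these come from lattices by iterated orbifolds. Nor do we decide the conjecture of \cite{MR}. Our examples are connected by conformal inclusions, and they show that the conjecture needs symmetries which are not weakly group-theoretical even inside one genus.

Section 2 collects known results on extensions and twisted modules. In Section 3 we define orbifold equivalence and compare it with weakly group-theoretical inclusions. The $S$-matrix identity is proved in Section 4, and the invariant is constructed in Section 5. Section 6 applies it to cosets of type $E_8$.

\section{Basics}

We call a vertex operator algebra $V$ {\em positive} if
\begin{enumerate}
\item[(V1)] $V$ is simple, self-dual, rational, $C_2$-cofinite and of CFT type,
\item[(V2)] every irreducible $V$-module $M\not\cong V$ has conformal weight $h(M)>0$.
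\end{enumerate}
We work with positive vertex operator algebras throughout. For a fixed point subalgebra $V^G$, (V1) holds by \cite{Mc2,R}, and (V2) is the standing assumption of \cite{DRX2}. For unitary vertex operator algebras (V2) follows from (V1) \cite{OA}.

The $V$-modules form a modular tensor category $\M_V$ \cite{H}. The trace functions $Z_M(v,\tau)=\tr_M o(v)q^{L(0)-c/24}$ of the irreducible modules are linearly independent and satisfy \cite{Z}
\begin{equation}\label{S}
Z_M(v,-1/\tau)=\tau^{{\rm wt}[v]}\sum_{N\in\Irr\M_V}S_{M,N}Z_N(v,\tau).
\end{equation}
We have $S_{M,V}>0$, and the quantum dimension $d_V(M)=S_{M,V}/S_{V,V}$ equals both the categorical and the Frobenius--Perron dimension of $M$ \cite{DJX,DLN}. For a fusion subcategory $\K\subset\M_V$, let $\K'$ be its centralizer and let $\dim\K=\sum_{N\in\Irr\K}d_V(N)^2$. By \cite{Mu}, for irreducible $M$,
\begin{equation}\label{muger}
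\sum_{N\in\Irr\K}S_{M,N}\,d_V(N)=
\begin{cases}S_{M,V}\dim\K&\text{if }M\in\K',\\ 0&\text{otherwise.}\end{cases}
\end{equation}

An {\em extension} of $A$ is a simple vertex operator algebra $B\supset A$ of CFT type with the same conformal vector. Its {\em index} is $[B:A]=d_A(B)$. An {\em \'etale algebra} is a commutative separable algebra with trivial twist. It is a direct sum of connected \'etale algebras, called its {\em components}. The following is contained in \cite{KO,HKL,CKM1,DMNO}.

\begin{thm}\label{ext}
Let $A$ be positive. The extensions of $A$ are the connected \'etale algebras in $\M_A$. Every extension $B$ is positive, $\M_B$ is the category of local $B$-modules in $\M_A$, and $d_A(M)=[B:A]\,d_B(M)$ for $M\in\M_B$.
\end{thm}

\begin{lem}\label{alg}
Let $B$ and $H$ be extensions of $A$.

(1) If $\K\subset\M_A$ is a fusion subcategory, the largest submodule $B\cap\K$ of $B$ lying in $\K$ is an extension of $A$.

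(2) If $H$ and $B$ centralize each other in $\M_A$, then $H\boxtimes B$ is \'etale, and each component is an extension of $H$ and of $B$.

(3) If in addition $A=B^G$ for a finite group $G$, then for each component $\tilde H$ there is a subgroup $G_0\subset G$ acting on $\tilde H$ with $\tilde H^{G_0}=H$.
\end{lem}

\begin{proof}
(1) As $\K$ is closed under tensor products and duals, $B\cap\K$ is a connected subalgebra on which the invariant form of $B$ is nondegenerate. So it is \'etale.

(2) A tensor product of separable algebras is separable. Triviality of the monodromy makes it commutative with trivial twist. The homomorphisms from $H$ and $B$ to a component are injective since $H$ and $B$ are simple.

(3) Let $G$ act on the second factor. The invariants form the connected algebra $H\boxtimes A=H$, so $G$ permutes the components transitively. Projection to $\tilde H$ identifies $H$ with the invariants of the stabilizer $G_0$ of $\tilde H$.
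\end{proof}

We need the categorical form of orbifold theory \cite{K,Mc1,DRX1,DNRX}.

\begin{thm}\label{orb}
Let $G$ be a finite automorphism group of $V$ and $A=V^G$.

(1) $[V:A]=|G|$, and the $A$-submodules of $V$ generate a Tannakian subcategory $\E\cong\Rep G$ of $\M_A$. Every Tannakian subcategory of the module category of a positive vertex operator algebra arises in this way.

(2) The modules for the algebra $V$ in $\M_A$ form a $G$-graded fusion category, whose component of degree $g$ consists of the $g$-twisted $V$-modules. The functor $x\mapsto x\boxtimes V$ is a tensor functor, left adjoint to restriction.

(3) An irreducible $A$-module occurs in an untwisted $V$-module if and only if it lies in $\E'$.
\end{thm}

The twist is a quadratic form on the group of simple currents. So a simple current $J$ of $V$ with integer weights and order $m$ generates a Tannakian subcategory, and $V$ is the fixed point subalgebra of $\Z/m\Z$ in the extension $\bigoplus_{i=0}^{m-1}J^{\boxtimes i}$.

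We also use the following result of \cite{DM}.

\begin{thm}\label{red}
If $V$ is positive, then $V_1$ is a reductive Lie algebra whose rank is at most the central charge of $V$.
\end{thm}

\section{Orbifold equivalence}

\begin{de}
An {\em orbifold} of $V$ by a finite automorphism group $G$ is an extension $B$ of $V^G$ in which no irreducible $V^G$-submodule other than $V^G$ occurs in an untwisted $V$-module. {\em Orbifold equivalence}, written $\sim$, is the equivalence relation on positive vertex operator algebras generated by $V\sim B$ for all such $V,G,B$.
\end{de}

The algebra $V^G$ is itself an orbifold of $V$. So simple current extensions are orbifold equivalences, and so is the usual orbifold of a holomorphic vertex operator algebra, with any discrete torsion. We call two positive vertex operator algebras {\em commensurable} if they are connected by a chain of arbitrary conformal inclusions of positive vertex operator algebras. Chains of this kind are the subject of \cite{MR}.

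\begin{lem}\label{inv}
Let $\mathcal F=\bigoplus_{g\in G}\mathcal F_g$ be a graded fusion category and $R$ a separable algebra in $\mathcal F$ whose component in $\mathcal F_1$ is the unit object. Then every simple summand of $R$ is invertible.
\end{lem}

\begin{proof}
For a simple object $M$ we have $M^*\otimes M\in\mathcal F_1$, so
$$\End_R(M\otimes R)\cong\Hom(M^*\otimes M,R)\cong\C.$$
The category of right $R$-modules is semisimple, hence $M\otimes R$ is a simple module. In particular $R$ is simple. If $M$ is a summand of $R$, then $\Hom_R(M\otimes R,R)\cong\Hom(M,R)\neq0$. Thus $M\otimes R\cong R$, and $M$ has Frobenius--Perron dimension one.
\end{proof}

The next result reduces statements about one sector of an orbifold to cyclic groups.

\begin{prop}\label{cyclic}
Let $B$ be an orbifold of $V$ by $G$, and let $x$ be an irreducible submodule of $B$ over $A=V^G$. There are $g\in G$ and an extension $B_x$ of $V^{\langle g\rangle}$ such that $x$ occurs in the $A$-module $B_x$, and $V^{\langle g\rangle}$ is the fixed point subalgebra of a finite cyclic automorphism group of $B_x$. In particular $[B_x:A]$ is an integer.
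\end{prop}

\begin{proof}
By Theorem \ref{orb}(2), $B\boxtimes V$ is a separable algebra in the category of twisted $V$-modules. Its untwisted part is $V$, by the definition of an orbifold and Frobenius reciprocity. Let $M$ be a simple summand of $x\boxtimes V$. Then $M$ is $g$-twisted for some $g$, it contains $x$, and it is invertible by Lemma \ref{inv}. So $d_A(M)=|G|$, and the quantum dimension of $M$ over $V^{\langle g\rangle}$ is the order $T$ of $g$.

Since $V$ is simple, $Y_M(v,z)w\neq0$ for all nonzero $v\in V$ and $w\in M$. Hence the weights of $M$ fill exactly $T$ classes modulo $\Z$. Each class gives a nonzero $V^{\langle g\rangle}$-module, of quantum dimension at least one. So all $T$ of them are simple currents. The one containing $x$, say $J$, has integer weights. Take $B_x$ to be the extension of $V^{\langle g\rangle}$ by the powers of $J$.
\end{proof}

Call an extension $A\subset B$ {\em weakly group-theoretical} if $B$ lies in a weakly group-theoretical fusion subcategory of $\M_A$ in the sense of \cite{ENO}. Such extensions give nothing beyond orbifolds.

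\begin{prop}\label{wgt}
If $A\subset B$ is weakly group-theoretical, then $A\sim B$.
\end{prop}

\begin{proof}
Let $\K\subset\M_A$ be weakly group-theoretical with $B\in\K$. We use induction on $\dim\K$.

Suppose $\K$ has no nontrivial Tannakian subcategory. By Natale's theorem \cite{N}, $\K$ is then pointed, or the product of a pointed category and an Ising category. In both cases $\K$ has a $\Z/2\Z$-grading whose trivial component is pointed. An invertible summand of $B$ has trivial twist, so it generates a Tannakian subcategory and must be $A$. By Lemma \ref{inv} every simple summand of $B$ is invertible. Thus $B=A$.

Otherwise let $\E\cong\Rep G$ be a nontrivial Tannakian subcategory of $\K$, and write $A=V^G$. Put $B^0=B\cap\E'$ and let $\tilde V$ be a component of $B^0\boxtimes V$. By Lemma \ref{alg}, $B^0=\tilde V^{G_0}$ for a finite group $G_0$. The $V$-module $\tilde V$ lies in the de-equivariantization of $\K\cap\E'$. This category is weakly group-theoretical \cite{ENO} and has smaller dimension, so $V\sim\tilde V$.

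If an irreducible $B^0$-submodule of $B$ occurs in an untwisted $\tilde V$-module, then its $A$-summands occur in an untwisted $V$-module. It is therefore contained in $B^0$ by Theorem \ref{orb}(3). So $B$ is an orbifold of $\tilde V$, and $A\sim V\sim\tilde V\sim B$.
\end{proof}

\section{$S$-matrix and integral modules}

Call a $V$-module {\em integral} if its quantum dimension is an integer. A Frobenius--Perron dimension is an algebraic integer which is at least the absolute value of each of its Galois conjugates. So a sum of such numbers is rational only if each term is an integer. Therefore submodules of integral modules are integral, and the integral modules form a fusion subcategory $\I_V$. We set
$$\N_V=(\I_V)'.$$
Note that an orbifold of $V$ by $G$ has integer index over $V^G$, by Proposition \ref{cyclic}.

The following theorem says that $\N_V$ can be transported in both directions along such an inclusion.

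\begin{thm}\label{transport}
Let $B$ be an extension of $A$ of integer index. An irreducible $B$-module $M$ lies in $\N_B$ if and only if it has an irreducible $A$-submodule lying in $\N_A$.
\end{thm}

\begin{proof}
Write $[M:x]$ for the multiplicity of $x\in\Irr\M_A$ in $M$. Apply (\ref{S}) for both $A$ and $B$ to $Z_M(v,\tau)$ with $v\in A$. Linear independence of the trace functions gives
\begin{equation}\label{branch}
\sum_{x\in\Irr\M_A}[M:x]\,S^A_{x,y}=\sum_{N\in\Irr\M_B}S^B_{M,N}\,[N:y]
\end{equation}
for every $y\in\Irr\M_A$.

If $N\in\Irr\M_B$ contains an integral $y$, then $N$ is a quotient of $B\boxtimes y$. So $N$ is integral over $A$, and the algebraic integer $d_B(N)=d_A(N)/[B:A]$ is an integer. Conversely, if $N\in\I_B$, then $N$ is integral over $A$. Thus $\sum_{y\in\Irr\I_A}[N:y]\,d_A(y)$ equals $[B:A]\,d_B(N)$ for $N\in\I_B$, and is zero otherwise.

Multiply (\ref{branch}) by $d_A(y)$ and sum over $y\in\Irr\I_A$. Using (\ref{muger}) on the left we obtain
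$$\dim\I_A\sum_{x\in\Irr\N_A}[M:x]\,S^A_{x,A}=[B:A]\sum_{N\in\Irr\I_B}S^B_{M,N}\,d_B(N).$$
As $S^A_{x,A}>0$, the left side is nonzero exactly when $M$ has a summand in $\N_A$. By (\ref{muger}), the right side is nonzero exactly when $M\in\N_B$.
\end{proof}

\section{An orbifold invariant}

Let $\s\cong sl_2$ have standard basis $e,h,f$. The irreducible $\s$-module of dimension $2j+1$ is said to have spin $j$. For a finite dimensional $\s$-module $F$, let $s(F)$ be the largest odd integer $j\geq31$ such that spin $j$ occurs in $F$. Put $s(F)=0$ if there is no such $j$.

\begin{lem}\label{lie}
Let $\g$ be a reductive Lie algebra containing $\s$, and let $G$ be a group of automorphisms of $\g$ fixing $\s$ pointwise. Then $s(\g^G)=s(\g)$.
\end{lem}

\begin{proof}
We may assume $j=s(\g)\geq31$. For a simple ideal $\fa$, let $e_\fa,h_\fa$ be the components of $e,h$. After conjugation, the simple roots take the values $0,1,2$ on $h_\fa$ \cite{CMc}. So every spin in $\fa$ is less than the Coxeter number of $\fa$. Call $\fa$ large if its Coxeter number is at least $32$. Spin $j$ occurs in some large ideal.

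A large ideal is one of the matrix algebras $sl_n,so_n,sp_n$ with $n\geq32$. Since $j$ is odd and $e_\fa$ is nilpotent, the matrix power $e_\fa^{\,j}$ lies in $\fa$. Every isomorphism between two of these matrix algebras is conjugation by an invertible matrix, possibly composed with $a\mapsto-a^t$. Both operations commute with odd powers. Hence $g(e_\fa^{\,j})=e_{g\fa}^{\,j}$ for $g\in G$, and
$$v=\sum_{\fa\ {\rm large}}e_\fa^{\,j}$$
lies in $\g^G$. Clearly $[e,v]=0$ and $[h,v]=2jv$.

It remains to see that $v\neq0$. Suppose spin $j$ occurs in $\fa$, and let $m$ be the size of the largest Jordan block of $e_\fa$ on $\C^n$. The spins in $\End\C^n$ are at most $m-1$. So $j\leq m-1$ and $e_\fa^{\,j}\neq0$.
\end{proof}

\begin{rem}{\rm
Some lower bound on $j$ is necessary. The subalgebra $\s\subset so_8$ with Jordan type $(5,3)$ is fixed by a triality automorphism with fixed point algebra $G_2$. Spin $3$ occurs in $so_8$ but not in $G_2$.}
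\end{rem}

\begin{coro}
Let $\s\subset V_1$ be fixed pointwise by $G$, and let $B$ be an orbifold of $V$ by $G$. Then $s(B_1)=s(V_1)$.
\end{coro}

\begin{proof}
By Theorem \ref{red} and Lemma \ref{lie}, $s$ takes the same value on the weight one spaces of $V$, $V^G$, $V^{\langle g\rangle}$ and the algebras $B_x$ of Proposition \ref{cyclic}. Now $B$ contains $V^G$, and each irreducible $V^G$-submodule of $B$ occurs in some $B_x$.
\end{proof}

This corollary only concerns groups which fix $\s$. To treat all groups we place $\s$ outside $V$. Fix a positive vertex operator algebra $U$ and a subalgebra $\s\subset U_1$.

\begin{de}
Let $\cH(V)$ be the set of extensions $H$ of $U\otimes V$ which lie in the subcategory $\M_U\boxtimes\N_V$ of $\M_{U\otimes V}$. Set
$$s_U(V)=\max_{H\in\cH(V)}s(H_1).$$
\end{de}

The maximum exists since $U\otimes V\in\cH(V)$ and $U\otimes V$ has finitely many irreducible modules. For $H\in\cH(A)$ and $x\in\M_A$, we abbreviate the tensor product of the $U\otimes A$-modules $H$ and $U\otimes x$ to $H\boxtimes x$. Its weight one space $(H\boxtimes x)_1$ is an $\s$-module.

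\begin{prop}\label{updown}
Let $B$ be an extension of $A$ of integer index. Then $\cH(B)$ consists exactly of the components of the \'etale algebras $H\boxtimes B$ with $H\in\cH(A)$. Consequently
\begin{equation}\label{formula}
s_U(B)=\max_{H\in\cH(A)}s\big((H\boxtimes B)_1\big).
\end{equation}
\end{prop}

\begin{proof}
Let $H\in\cH(A)$. Since $B\in\I_A$, the algebras $H$ and $U\otimes B$ centralize each other. By Lemma \ref{alg}(2), each component $\tilde H$ of $H\boxtimes B$ is an extension of $U\otimes B$. By Frobenius reciprocity, each irreducible $U\otimes B$-submodule of $\tilde H$ has an irreducible $U\otimes A$-summand in common with $H$. Theorem \ref{transport} gives $\tilde H\in\cH(B)$.

Conversely, let $\tilde H\in\cH(B)$ and put $H=\tilde H\cap(\M_U\boxtimes\N_A)$. Then $H\in\cH(A)$ by Lemma \ref{alg}(1). Multiplication in $\tilde H$ is an algebra homomorphism $H\boxtimes B\to\tilde H$. Its image is a $U\otimes B$-submodule containing $H$. A complementary submodule lies in $\M_U\boxtimes\N_B$ and has no summand in $\M_U\boxtimes\N_A$, so it is zero by Theorem \ref{transport}. Thus the homomorphism is onto, and $\tilde H$ is a component of $H\boxtimes B$.
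\end{proof}

We can now prove the invariance.

\begin{thm}\label{invariant}
If $V$ and $\tilde V$ are orbifold equivalent, then $s_U(V)=s_U(\tilde V)$.
\end{thm}

\begin{proof}
We first show that for every $V$ and $G$,
\begin{equation}\label{fixed}
s_U(V^G)=s_U(V).
\end{equation}
Let $H\in\cH(V^G)$ and let $\tilde H$ be a component of $H\boxtimes V$. By Lemma \ref{alg}(3), $H=\tilde H^{G_0}$ for a finite group $G_0$. This group fixes $\s\subset H$ pointwise. Theorem \ref{red} and Lemma \ref{lie} give $s(H_1)=s(\tilde H_1)$, and (\ref{fixed}) follows from Proposition \ref{updown}.

Now let $B$ be any orbifold of $V$ by $G$, and put $A=V^G$. Since $H\boxtimes B$ contains $H$, (\ref{formula}) gives $s_U(B)\geq s_U(A)=s_U(V)$. For the other inequality, let $H\in\cH(A)$ and let $x$ be an irreducible $A$-submodule of $B$. Choose $g$ and $B_x$ as in Proposition \ref{cyclic}. Applying (\ref{formula}) to $A\subset B_x$, and then (\ref{fixed}) twice, we get
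$$s\big((H\boxtimes x)_1\big)\leq s\big((H\boxtimes B_x)_1\big)\leq s_U(B_x)=s_U(V^{\langle g\rangle})=s_U(V).$$
The module $H\boxtimes B$ is a direct sum of modules $H\boxtimes x$. Hence $s_U(B)\leq s_U(V)$ by (\ref{formula}).
\end{proof}

\section{Cosets of type $E_8$}

Let $\e$ be the simple Lie algebra of type $E_8$, with highest root $\theta$ and Weyl vector $\rho$. Then $(\theta,\theta)=2$ and $(\rho,\theta)=29$. Write $L(k)$ for the simple affine vertex operator algebra of $\e$ at level $k$, so that $L(1)=V_{E_8}$. Its irreducible modules $L(k,\lambda)$ are indexed by the dominant weights with $(\lambda,\theta)\leq k$. The top level of $L(k,\lambda)$ is the irreducible $\e$-module $F_\lambda$, and the conformal weight is
$$h_\lambda=\frac{(\lambda,\lambda+2\rho)}{2p}\in\frac1p\Z,\qquad p=k+30.$$

Let $W_l$ be the commutant of the diagonal $L(l+1)$ in $L(l)\otimes L(1)$. By \cite{ACL} and \cite{A}, $W_l$ satisfies (V1), and
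\begin{equation}\label{gko}
L(l,\lambda)\otimes L(1)=\bigoplus_{\mu}L(l+1,\mu)\otimes W_l(\lambda,\mu),
\end{equation}
where the $W_l(\lambda,\mu)$ exhaust the irreducible $W_l$-modules. They are pairwise inequivalent, because the affine Dynkin diagram of type $E_8$ has no symmetry. They are unitary by (\ref{gko}), so $W_l$ is positive.

The adjoint representation $\e\subset so_{248}$ gives a conformal embedding $L(30)\subset V_{D_{124}}$ \cite{GNO}. Let $\Lambda=D_{128}^+$. This even unimodular lattice contains $D_{124}\oplus D_4$, so $V_\Lambda$ is an extension of $L(30)\otimes V_{D_4}$. For $k\geq31$ consider the two holomorphic vertex operator algebras of central charge $8k$
$$P_k=L(1)^{\otimes k},\qquad Q_k=V_\Lambda\otimes L(1)^{\otimes(k-30)}\otimes V_{E_8^{14}}.$$
Embed $L(k)$ diagonally in $P_k$, and diagonally in $L(30)\otimes L(1)^{\otimes(k-30)}\subset Q_k$. Let $Y_k$ and $X_k$ be the commutants of $L(k)$ in $P_k$ and $Q_k$, respectively.

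\begin{lem}\label{genus}
(1) $X_k$ and $Y_k$ are unitary and positive, of central charge $8k(k-1)/p$.

(2) $\M_{X_k}$ and $\M_{Y_k}$ are both equivalent to $\M_{L(k)}$ with the braiding reversed. The irreducible modules are the multiplicity spaces $X_k(\mu)$ and $Y_k(\mu)$ of the $L(k,\mu)$ in $Q_k$ and $P_k$. Their weights lie in $\frac1p\Z$.

(3) $X_k\otimes V_\Lambda$ and $Y_k\otimes V_\Lambda$ are commensurable.
\end{lem}

\begin{proof}
(1) The commutant of a unitary subalgebra is unitary, and is simple as it is of CFT type \cite{CKLW}. Put $W^-=W_1\otimes\cdots\otimes W_{29}$ and $W^+=W_{30}\otimes\cdots\otimes W_{k-1}$. Iterating (\ref{gko}) gives conformal inclusions
$$W^-\otimes W^+\subset Y_k,\qquad W^+\otimes V_{D_4\oplus E_8^{14}}\subset X_k.$$
So both algebras are positive by Theorem \ref{ext}. The central charge is $8k-248k/p$.

(2) Over $L(k)\otimes W_{k-1}$, both $P_k$ and $Q_k$ are sums of modules $L(k,\mu)\otimes W_{k-1}(\lambda,\mu)$. A vector commuting with $W_{k-1}$ lies in the summands with $W_{k-1}(\lambda,\mu)\cong W_{k-1}$, and there $\mu=0$. So the double commutant of $L(k)$ is an extension of $L(k)$ containing only vacuum modules, and it equals $L(k)$. Now suppose two positive vertex operator algebras are mutual commutants in a holomorphic one. Then all their irreducible modules occur in it \cite{KM}, and taking multiplicity spaces gives, up to duals, a braid-reversing equivalence of their module categories \cite{L,CKM2}. This proves (2).

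(3) Since $W^-\otimes L(30)\subset V_{E_8^{30}}$, there are conformal inclusions
$$Y_k\otimes V_\Lambda\supset W^+\otimes W^-\otimes L(30)\otimes V_{D_4}\subset W^+\otimes V_{D_4}\otimes V_{E_8^{30}},$$
$$X_k\otimes V_\Lambda\supset W^+\otimes V_{D_4}\otimes V_{E_8^{14}\oplus\Lambda}.$$
The lattices $E_8^{30}$ and $E_8^{14}\oplus\Lambda$ are even unimodular of rank $240$. So they are rationally isometric and have a common sublattice of finite index.
\end{proof}

The next two lemmas bound the currents which can arise by gluing $L(k)$ to $Y_k$.

\begin{lem}\label{weight}
If $\mu\neq0$, then $h(Y_k(\mu))\geq k/p$.
\end{lem}

\begin{proof}
The algebra $P_k=V_{E_8^k}$ contains a vector of conformal weight $n=h_\mu+h(Y_k(\mu))$ which has weight $\mu$ for the diagonal Cartan subalgebra. So there are $\alpha_1,\dots,\alpha_k$ in the lattice $E_8$ with $\sum\alpha_i=\mu$ and $\frac12\sum(\alpha_i,\alpha_i)\leq n$.

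The fundamental alcove is contained in the Voronoi cell of the root lattice \cite[Chapter 21]{CS}. That is, if $\xi$ is dominant and $(\xi,\theta)\leq1$, then $(\alpha,\xi)\leq\frac12(\alpha,\alpha)$ for every $\alpha\in E_8$. Hence $n\geq(\mu,\xi)$ for all such $\xi$.

Let $\ell=(\mu,\theta)$. All coefficients of $\theta$ are at least $2$, so $2\leq\ell\leq k$. Take
$$\xi=\frac{\mu+2\rho}{2p}+\frac{2k+2-\ell}{4p}\,\theta.$$
This vector is dominant, and $(\xi,\theta)=\frac{\ell+58}{2p}+\frac{2k+2-\ell}{2p}=1$. Therefore
$$h(Y_k(\mu))\geq(\mu,\xi)-h_\mu=\frac{\ell(2k+2-\ell)}{4p}\geq\frac kp,$$
as required.
\end{proof}

\begin{lem}\label{prime}
Suppose $p=k+30\geq61$ is prime.

(1) If $\lambda\neq0$, the quantum dimension of $L(k,\lambda)$ is an algebraic unit greater than one.

(2) No extension of $L(k)$ contains a module $L(k,\lambda)$ with $h_\lambda=1$.
\end{lem}

\begin{proof}
(1) The quantum dimension is
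$$\prod_{\alpha>0}\frac{\sin(\pi(\lambda+\rho,\alpha)/p)}{\sin(\pi(\rho,\alpha)/p)}.$$
The integers $(\lambda+\rho,\alpha)$ and $(\rho,\alpha)$ lie strictly between $0$ and $p$, so each factor is a cyclotomic unit. The product is not one, because $L(k)$ has no nontrivial simple current for $k\neq2$ \cite{F}.

(2) Suppose an extension $\tilde U$ contains such a module. By Theorem \ref{red}, $\tilde U_1$ is reductive of rank at most $248k/p<248$. The nontrivial module $F_\lambda$ occurs in a simple ideal $\fa$, so the projection $\e\to\fa$ is injective. If $\fa$ is exceptional, then $\fa\cong\e$. If $\fa$ is classical, its natural module has dimension at most $495$. The two smallest nontrivial irreducible $\e$-modules have dimensions $248$ and $3875$, so this natural module is the sum of $\e$ and a trivial module. In either case $F_\lambda$ occurs in $\e\otimes\e$. The nontrivial summands of $\e\otimes\e$ have dimensions $248$, $3875$, $30380$, $27000$, with $ph_\lambda=30,48,60,62$. None of these is prime, so $h_\lambda\neq1$.
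\end{proof}

Here is the main result.

\begin{thm}\label{main}
Let $p_1,\dots,p_r\geq61$ be distinct primes and $k_i=p_i-30$. For $I\subset\{1,\dots,r\}$ put
$$T^I=\bigotimes_{i\in I}X_{k_i}\otimes\bigotimes_{i\notin I}Y_{k_i}.$$

(1) The $2^r$ vertex operator algebras $T^I$ are unitary and positive, and they all lie in the same genus.

(2) If $I\neq J$, then $T^I$ and $T^J$ are not orbifold equivalent. More generally, $T^I\otimes E\not\sim T^J\otimes\tilde E$ for any positive $E,\tilde E$ all of whose modules are integral, such as lattice or holomorphic vertex operator algebras.

(3) The algebras $T^I\otimes V_\Lambda$ lie in one genus and are all commensurable, but no two of them are connected by a chain of weakly group-theoretical inclusions.
\end{thm}

\begin{proof}
Part (1) follows from Lemma \ref{genus}. Part (3) follows from Lemma \ref{genus}(3), applied to one factor at a time, together with (2) and Proposition \ref{wgt}.

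For (2), let $V=T^I\otimes E$. By Lemmas \ref{genus}(2) and \ref{prime}(1), the quantum dimension of an irreducible $T^I$-module other than $T^I$ is a unit greater than one, hence irrational. So $\I_V=\M_E$. Since $\M_E$ is modular, $\N_V=\M_{T^I}$.

Fix $i$, and write $k=k_i$, $p=p_i$. Take $U=L(k)$ and let $\s$ be a principal $sl_2$ in $\e$. The largest spin in $F_\lambda$ is $(\lambda,\rho)$, and in $\e$ it is $29$. By Theorem \ref{invariant} it is enough to prove that
$$s_U(V)\neq0\quad\Longleftrightarrow\quad i\in I.$$

Suppose $i\in I$. Let $H$ be the tensor product of $Q_k$ with the factors of $V$ other than $X_k$. Then $H\in\cH(V)$, and $H_1$ contains $so_{248}\cong\bigwedge^2\e$ as an $\e$-module. Spin $57$ occurs in the exterior square of spin $29$. So $s_U(V)\geq57$.

Suppose $i\notin I$, and let $H\in\cH(V)$. An irreducible $U\otimes V$-submodule of $H$ has the form
$$M=L(k,\lambda)\otimes Y_k(\mu)\otimes N\otimes E,$$
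where $N$ is an irreducible module for the product of the other $r-1$ factors of $T^I$. Assume $M_1\neq0$. If $\lambda=0$, then $M_1$ is a sum of trivial and adjoint $\e$-modules, so $s(M_1)=0$. Let $\lambda\neq0$. The conformal weight of $M$ is then a positive integer. So $M_1$ is the top level, it is a multiple of $F_\lambda$, and
$$h_\lambda+h(Y_k(\mu))+h(N)=1.$$
The first two terms lie in $\frac1p\Z$, and the denominator of $h(N)$ is prime to $p$. So $h(N)$ is an integer with $0\leq h(N)<1$, and $N$ is the vacuum module.

If $\mu=0$, then $h_\lambda=1$. The summands of $H$ whose $V$-factor is the vacuum module form an algebra $\tilde U\otimes V$ by Lemma \ref{alg}(1), where $\tilde U$ is an extension of $L(k)$ containing $L(k,\lambda)$. This contradicts Lemma \ref{prime}(2). Hence $\mu\neq0$, and Lemma \ref{weight} gives
$$\tfrac12(\lambda,\lambda)+(\lambda,\rho)=ph_\lambda\leq p-k=30.$$
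Thus $(\lambda,\rho)\leq29$ and $s(M_1)=0$. We conclude that $s_U(V)=0$.
\end{proof}

For $r=1$ and $p_1=61$, the theorem gives the pair $X_{31},Y_{31}$ of central charge $7440/61$.

\end{document}
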